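# The law of robustness for two-layer networks with arbitrary activations and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Li and Nagaraj conjectured that a two-layer network with $k$ neurons that fits $n$ random labels in dimension $d$ has Lipschitz constant at least $c\sqrt{n/k}$, whatever its weights and its Lipschitz activation. With unrestricted weights this was known, up to a logarithm, for piecewise-linear activations. For general activations a polynomial gap remained. We close this gap for every activation. On the sphere we lose at most $\sqrt{\log d}$, and we prove the conjectured bound itself when $k\le d/\log d$. For Gaussian data and the global Lipschitz constant we lose only $\sqrt{\log\log (nd)}$, provided $n\le\exp(d^{1/3})$. We obtain the same doubly logarithmic loss for ReLU networks on the sphere.

## 1. The problem and the results

A two-layer network of width $k$ is a function $\sum_{j\le k}c_j\psi(w_j\cdot x+b_j)$. Write $\mathbb S=\mathbb S^{d-1}$, with $d\ge2$. The letters $c,C$ denote positive absolute constants.

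**Conjecture** (Bubeck, Li and Nagaraj [1]). Let $\psi$ be Lipschitz. Let $x_1,\dots,x_n$ be independent and uniform on $\mathbb S$, and let $y_1,\dots,y_n$ be independent random signs. With high probability, every network $f$ of width $k$ with $f(x_i)=y_i$ for all $i$ satisfies $\operatorname{Lip}_{\mathbb S}(f)\ge c\sqrt{n/k}$.

The authors also consider $x_i\sim N(0,I/d)$, and the Lipschitz constant on all of $\mathbb R^d$.

### Previous results

- Bubeck, Li and Nagaraj [1] proved $\operatorname{Lip}_{\mathbb R^d}(f)\ge c\sqrt{d/k}$ for $n\ge d$ and any activation. This has the conjectured order only when $n\asymp d$. They also treated a spectral proxy for the Lipschitz constant, and some polynomial activations.
- Bubeck and Sellke [2] proved the law up to a logarithm for polynomially bounded weights. They showed that at depth three the bound on the weights cannot be dropped.
- Shmalo [3] allowed arbitrary weights for piecewise-linear activations and obtained $c\sqrt{n/(k\log(Cknd))}$. His proof bounds the coefficients through the kinks, so it does not apply to smooth activations. For general activations he reaches the conjectured order at widths $k\le3$, under restrictions on $d$.

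### New results

Let $\mathcal R_k$ be the set of ridge sums
$$f(x)=\sum_{j=1}^k g_j(w_j\cdot x),\qquad |w_j|=1,$$
where the profiles $g_j$ are arbitrary continuous functions of at most polynomial growth. This class contains every network of width $k$ with a Lipschitz activation. The activation may differ between neurons and may be chosen after seeing the data.

**Theorem 1.** For every $a\in\mathbb R^n$,
$$\mathbb E\sup_{f\in\mathcal F}\sum_{i=1}^n a_i\big(f(x_i)-\mathbb Ef\big)\le C|a|\sqrt{k\Lambda}$$
in each of the following settings.

**(A)** The $x_i$ are independent and uniform on $\mathbb S$, $\mathcal F=\{f\in\mathcal R_k:\operatorname{Lip}_{\mathbb S}f\le1\}$, and
$$\Lambda=1+\frac{\min(k,d)}d\log d .$$

**(B)** The $x_i$ are independent $N(0,I/d)$, $n\le\exp(d^{1/3})$, $\mathcal F=\{f\in\mathcal R_k:\operatorname{Lip}_{\mathbb R^d}f\le1\}$, and
$$\Lambda=\log\log(16nd).$$

**(C)** The $x_i$ are as in (A). The class $\mathcal F$ consists of the networks of width $k$ with $\operatorname{Lip}_{\mathbb S}f\le1$ whose activation is continuous and piecewise linear with $K$ pieces. Here
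$$\Lambda=K\log\log(16nd).$$

**Corollary 2 (law of robustness).** Fix nonconstant labels $y\in\mathbb R^n$ and put $\sigma^2=\frac1n\sum_i(y_i-\bar y)^2$. Let $0<\varepsilon\le1$ and $\lambda\ge1$. In each setting, with probability at least $1-e^{-\lambda kd}$, every $f$ of the stated form with $\frac1n\sum_i(f(x_i)-y_i)^2\le(1-\varepsilon)\sigma^2$ satisfies
$$\operatorname{Lip}(f)\ge c\,\varepsilon\sigma\sqrt{\frac n{k(\Lambda+\lambda)}}.$$

*Proof.* Take $a_i=y_i-\bar y$. The fitting condition gives
$$\sum_i a_if(x_i)\ge|a|^2\big(1-\sqrt{1-\varepsilon}\big)\ge\varepsilon|a|^2/2.$$
The supremum in Theorem 1 is an $|a|$-Lipschitz function of $(x_1,\dots,x_n)$. By concentration on Gaussian space or on a product of spheres, it exceeds its mean by $t|a|$ with probability at most $e^{-cdt^2}$. Take $t=C\sqrt{\lambda k}$ and apply the resulting bound to $f/\operatorname{Lip}(f)$, using $\sum_ia_i=0$. ∎

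For random signs, $\sigma^2\ge1/2$ with probability at least $1-2e^{-n/4}$. So the conjectured power law holds for all activations, weights and widths. For example, interpolation on the sphere with Lipschitz constant $O(1)$ needs $k\ge cn/\log d$ neurons for every activation.

For $k\le d/\log d$, and for bounded $d$, part (A) gives the conjectured bound with no loss. **For larger widths we do not remove the factor $\Lambda$**, and the conjecture with an absolute constant remains open there.

### Method

The starting point is the key idea of Geuchen, Salanevich, Schavemaker and Voigtlaender [4], who build on Maiorov [5]. A polynomial-valued operator that is bounded in the relevant norm turns arbitrary ridge sums into a finite-dimensional algebraic family. The complexity of such a family does not depend on the size of its coefficients.

For (A) we use operators that contract the Lipschitz norm in every dimension. We apply the algebraic count to gradients, through the Maurey–Pisier rotation argument [6]. For (B) and (C) we reduce the polynomial degree from about $d$ to a power of $\log(nd)$.

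Throughout, $|a|=1$, and we subtract constants so that $\mathbb Ef=0$. We assume $k\le n$, since otherwise the trivial bound $2\sqrt n$ suffices. All suprema can be taken over countable dense subfamilies.

## 2. Two lemmas

The first lemma bounds a supremum by a dimension count, in the spirit of Barvinok [7].

**Lemma 3.** Let $V$ be a random vector with $\mathbb E\langle t,V\rangle^{2q}\le(2q)^q|t|^{2q}$ for all $t$ and all integers $q\ge1$. Let $\mathcal T$ be the image of a polynomial map that has degree at most $1$ in $b_0$ of its variables and degree at most $s\ge1$ in the other $b_1$. Put
$$\Xi=\sup_{t\in\mathcal T\setminus\{0\}}\frac{|\langle t,V\rangle|}{|t|},\qquad D=1+b_0+b_1\log(2s).$$
Then $\mathbb Ee^{c\Xi^2}\le e^{CD}$, and hence $\mathbb E\Xi^2\le CD$. For a union of $m$ such images, the same holds with $D+\log m$ in place of $D$.

*Proof.* Let $q\ge D$ be an integer. Expand $\langle t,V\rangle^q$ in monomials of the parameters. As $t$ varies, these functions of $V$ span a space of dimension
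$$h\le\binom{q+b_0}{b_0}\binom{qs+b_1}{b_1}\le2^{q+b_0}\,s^{b_1}\,2^{q+b_1}\le(4e)^q.$$
Let $\varphi_1,\dots,\varphi_h$ be a basis of this space that is orthonormal for the law of $V$. Every $g$ in the space satisfies $g^2\le\|g\|_2^2\sum_j\varphi_j^2$ on the support of $V$. Therefore
$$\mathbb E\Xi^{2q}\le h(2q)^q\le(8eq)^q.$$
By Jensen's inequality, $\mathbb E\Xi^{2q}\le(8e\max(q,\lceil D\rceil))^q$ for every $q\ge1$. Now sum the exponential series. For a union, add the exponential moments. ∎

Next, let $(x,v)$ be either a uniform orthonormal pair in $\mathbb R^d$ or a pair of independent standard Gaussian vectors. Let $(x_i,v_i)$ be independent copies. Conditionally on the $x_i$, Lemma 3 applies to $V=(v_i)_i$ in the Gaussian case. In the spherical case it applies to $V=\sqrt{d-1}\,(v_i)_i$, whose even moments are dominated by the Gaussian ones.

An *averaging operator* is an operator of the form
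$$Qf(x)=\mathbb E\big[f(x\cos\Theta+v\sin\Theta)\mid x\big],$$
where $\Theta\in[0,\pi]$ is an independent random angle. Put $\delta(Q)=\mathbb E\Theta$. For a class $\mathcal G$ of $C^1$ functions, put
$$\Gamma(\mathcal G)=\mathbb E\sup_{g\in\mathcal G}\Big|\sum_ia_i\langle\nabla g(x_i),v_i\rangle\Big|.$$
On the sphere, $\nabla$ is the tangential gradient.

**Lemma 4.** Suppose the averaging operators $Q,Q'$ commute and map $\mathcal F$ into $C^1$. Then
$$\mathbb E\sup_{f\in\mathcal F}\Big|\sum_ia_i(Q'f-Qf)(x_i)\Big|\le\delta(Q)\,\Gamma(Q'\mathcal F)+\delta(Q')\,\Gamma(Q\mathcal F).$$

*Proof.* Put $x^\theta=x\cos\theta+v\sin\theta$ and $v^\theta=-x\sin\theta+v\cos\theta$. The pair $(x^\theta,v^\theta)$ has the same law as $(x,v)$, and
$$(Qg-g)(x)=\mathbb E\Big[\int_0^\Theta\langle\nabla g(x^\theta),v^\theta\rangle\,d\theta\ \Big|\ x\Big].$$
Use the same $\Theta$ for all $i$ and move the supremum inside the expectation and the integral. This gives
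$$\mathbb E\sup_{g\in\mathcal G}\Big|\sum_ia_i(g-Qg)(x_i)\Big|\le\delta(Q)\Gamma(\mathcal G).$$
Apply this to both terms of $Q'-Q=(I-Q)Q'-(I-Q')Q$. ∎

## 3. Proof of (A)

### 3.1. The operators

On $\mathbb S$, the averaging operators are exactly the $O(d)$-equivariant Markov operators. They have the following properties.

- They act as scalars on each space of spherical harmonics, so they commute.
- $\delta$ is subadditive under composition.
- They map a function of $w\cdot x$ to a function of $w\cdot x$.
- They do not increase $\operatorname{Lip}_{\mathbb S}$. Indeed, given $x,x'$, choose a rotation $O$ with $Ox=x'$ and $\|O-I\|=|x-x'|$. Then $Qf(x')-Qf(x)=Q(f\circ O-f)(x)$.

For $N=1,2,4,\dots$ we define three such operators.

**The Jackson operator $J_N$.** Its angle has density proportional to
$$\Delta_N(\theta)^{2d}\sin^{d-2}\theta,\qquad \Delta_N(\theta)=\frac{\sin(N\theta/2)}{N\sin(\theta/2)}.$$
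The kernel $\Delta_N^{2d}$ is a polynomial of degree $d(N-1)$ in $\cos\theta$. So $J_N$ maps each ridge function to a ridge polynomial of degree at most $dN$ with the same direction. Also $J_1f=\mathbb Ef$.

We claim that $\delta(J_N)\le5\pi/N$. Let $N\ge2$. On $[0,\pi/N]$ we have $\Delta_N\ge2/\pi$ and $\sin\theta\ge2\theta/\pi$. Hence the unnormalized density has mass at least $(2/\pi)^{3d}(\pi/N)^{d-1}/d$. Since $|\Delta_N(\theta)|\le\pi/(N\theta)$, its first moment over $\theta>4\pi/N$ is at most $4^{-d}(\pi/N)^d/d$. The claim follows because $(\pi/2)^3<4$.

**The Poisson operator $\Pi_N$.** It multiplies harmonics of degree $j$ by $(1-N^{-2})^j$. Since $\mathbb E\cos\Theta=1-N^{-2}$, we have $\delta(\Pi_N)\le C/N$. This operator matters only for (C).

**The rotation average $A_N$.** Put $A_Nf(x)=\mathbb E_Rf(R^{\mathsf T}x)$, where $R$ is uniform on $\{R\in SO(d):\|R-I\|\le1/N\}$. Clearly $\delta(A_N)\le C/N$.

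Set $Q_N=A_N\Pi_NJ_N$. Then $Q_1f=\mathbb Ef=0$ and $\|f-Q_Nf\|_\infty\le C/N$ on $\mathcal F$. Telescoping and Lemma 4 give
$$\mathbb E\sup_{f\in\mathcal F}\sum_ia_if(x_i)\le C\sum_{N=1,2,4,\dots}\frac{\Gamma(Q_N\mathcal F)}N.\tag{1}$$
It therefore suffices to prove
$$\Gamma(Q_N\mathcal F)\le C\sqrt{k(N+\Lambda)}.\tag{2}$$

### 3.2. The entropy of a small rotation

Let $r=\min(k,d)$. Let $\nu$ be the uniform measure on $r$-frames, that is, on $d\times r$ matrices with orthonormal columns. We claim that for every frame $U$,
$$\mathrm{KL}(RU\,\|\,\nu)\le4rd\log(3N).\tag{3}$$

By comparing volumes in $\mathbb R^{d^2}$, both $O(d)$ and $SO(d)$ have $1/N$-nets of size at most $(3N)^{d^2}$ in operator norm. So $R$ has relative entropy at most $d^2\log(3N)$ with respect to either Haar measure. This proves (3) when $r>d/2$.

For $r\le d/2$, take $\lfloor d/r\rfloor$ disjoint blocks $B$ of $r$ columns. The law of $R$ is invariant under conjugation, so each block $R_B$ has the same relative entropy as $RU$. Thus (3) follows from
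$$\sum_B\mathrm{KL}(R_B\,\|\,\nu)\le2\,\mathrm{KL}(R\,\|\,\mathrm{Haar}_{SO(d)}).$$

This is an entropy inequality of Carlen–Lieb–Loss type [8, 9], and we recall its proof. Let $X_{pq}$ be the vector field that rotates columns $p$ and $q$. The Fisher information of a density $\varrho$ is
$$\mathcal I(\varrho)=\sum_{p<q}\int (X_{pq}\varrho)^2/\varrho .$$
Let $\mathcal I_B$ be the part of this sum over pairs that meet $B$.

The marginal $\varrho_B$ is the average of $\varrho$ over rotations of the columns outside $B$. The functional $\mathcal I_B$ is convex and invariant under these rotations. Hence $\mathcal I(\varrho_B)=\mathcal I_B(\varrho_B)\le\mathcal I_B(\varrho)$. Each pair meets at most two blocks, so $\sum_B\mathcal I(\varrho_B)\le2\mathcal I(\varrho)$. The heat flow commutes with taking marginals, and relative entropy is the integral of Fisher information along the flow. Integrating proves the inequality.

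### 3.3. The gradient bound

Condition on the $x_i$. For a frame $U$, consider all vectors $(a_i\nabla g(x_i))_{i\le n}$ with
$$g(x)=\sum_{j\le k}p_j(Ub_j\cdot x),\qquad b_j\in\mathbb R^r,\quad\deg p_j\le dN.$$
These vectors are linear in the $kdN$ nonconstant coefficients of the $p_j$. They have degree at most $dN$ in the $kr$ coordinates of the $b_j$. Let $\Xi(U)$ be the corresponding supremum from Lemma 3, for which
$$D=1+kdN+kr\log(2dN).$$

Let $f\in\mathcal F$ and choose a frame $U$ whose span contains all its directions. Then $g=\Pi_NJ_Nf$ has the form above, and $g(R^{\mathsf T}\cdot)$ has this form for the frame $RU$. These functions are 1-Lipschitz, so their gradient vectors have norm at most $|a|=1$. Therefore
$$\sqrt{d-1}\,\Big|\sum_ia_i\langle\nabla Q_Nf(x_i),v_i\rangle\Big|\le\mathbb E_R\,\Xi(RU).$$
By the variational formula for relative entropy and (3),
$$c\,\mathbb E_R\,\Xi(RU)^2\le4rd\log(3N)+\log\int e^{c\,\Xi(U')^2}\,d\nu(U').$$
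The right side does not depend on $f$. By Jensen's inequality and Lemma 3, its expectation is at most $4rd\log(3N)+CD$. Hence
$$\Gamma(Q_N\mathcal F)^2\le\frac Cd\big(rd\log(3N)+kdN+kr\log(2dN)\big)\le Ck\Big(N+\frac rd\log d\Big).$$
This is (2), and (A) follows. ∎

## 4. Proof of (C)

For the rest of the paper, put
$$M=C_0nd,\qquad \ell=\log M,$$
where $C_0$ is a large absolute constant. If $\ell>\sqrt d$, then $\log d\le2\log\ell$ and (C) follows from (A). So assume $\ell\le\sqrt d$. In particular, $d$ is large.

We use Shmalo's canonical form [3, Lemmas 2.1, 2.2 and 3.2]. For $d\ge3$, each $f\in\mathcal F$ agrees on $\mathbb S$ with an affine function plus at most $(K-1)k$ terms
$$\alpha_j(w_j\cdot x-t_j)_+,\qquad |w_j|=1,\quad 0\le t_j<1,\quad|\alpha_j|\sqrt{1-t_j^2}\le2.$$
Each such term is bounded by 2 on $\mathbb S$. Since $|f|\le2$, the affine part is bounded by $2Kk$.

Rename $Kk$ as $k$, and again assume $k\le n$. Then $f$ is a sum of $k$ ridge functions, each bounded by $M$. By (1), it suffices to prove (2) with $\Lambda=\log\ell$. For $N>\ell$ this follows from Section 3.3, so let $N\le\ell$.

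**Few points are far from any equator.** Put $I=[-4\sqrt{\ell/d},\,4\sqrt{\ell/d}]$ and $h=\lceil d/\ell\rceil$. We claim that, with probability at least $1-M^{-2}$, every unit vector $w$ has fewer than $h$ indices $i$ with $w\cdot x_i\notin I$.

Otherwise some signed sum $S$ of $h$ distinct points has $|S|\ge4h\sqrt{\ell/d}$. For fixed indices and signs, $\mathbb Ee^{\langle t,S\rangle}\le e^{h|t|^2/(2d)}$. Integrating over a Gaussian $t$ gives $\mathbb Ee^{d|S|^2/(4h)}\le2^{d/2}$. So the failure probability is at most $(2n)^h2^{d/2}e^{-4h\ell}\le M^{-2}$. The failure event contributes at most 1 to $\Gamma$.

**On $I$ the profiles are close to polynomials of low degree.** Write $g=\Pi_NJ_Nf=\sum_jp_j(w_j\cdot x)$. Let $\mu$ be the law of one coordinate on $\mathbb S$. Let $q_j$ be the projection of $p_j$ in $L^2(\mu)$ onto polynomials of degree at most $m$. The Poisson factor gives
$$\|p_j-q_j\|_{L^2(\mu)}\le Me^{-m/N^2}.$$
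The density of $\mu$ on $I$ is at least $M^{-C}$, and $\deg(p_j-q_j)\le dN\le M^2$. The Nikolskii and Markov inequalities on $I$ give
$$\sup_I|p_j'-q_j'|\le M^Ce^{-m/N^2}\le M^{-2}$$
for $m=\lceil C_1\ell^3\rceil$, with $C_1$ large.

**Counting.** On the good event there are sets $I_j\subset\{1,\dots,n\}$ of size at most $h$, and numbers $\beta_{ij}$, such that
$$\nabla g(x_i)=\sum_j\big(q_j'(w_j\cdot x_i)+\beta_{ij}\mathbf 1_{i\in I_j}\big)\big(w_j-(w_j\cdot x_i)x_i\big)+e_i,\qquad|e_i|\le1/M.$$
The errors $e_i$ contribute at most 1 to $\Gamma$. The main terms, multiplied by $a_i$, form a vector of norm at most 2.

For fixed sets $I_j$, this vector is linear in at most $k(dN+h)$ coefficients. It has degree at most $m$ in the $kd$ coordinates of the $w_j$. There are at most $(n+1)^{hk}\le e^{2kd}$ choices of the sets.

The same description applies to every rotation of $g$, so averaging with $A_N$ does not increase the bound. Lemma 3 now gives $\Gamma(Q_N\mathcal F)\le C\sqrt{k(N+\log m)}$, as required. ∎

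## 5. Lipschitz functions with polynomial majorants

For general activations the individual neurons can be arbitrarily large, so they cannot be truncated one at a time. The next lemma lets us use a polynomial majorant in place of a uniform approximation. The majorant need not be Lipschitz.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, and let $X,Z\sim\gamma$. For a polynomial $P$, put $P_t(y)=\mathbb EP(y+\sqrt{1-t}\,Z)$. Let $\xi_P(t,y)=\nabla P_t(y)/|\nabla P_t(y)|$, with value $0$ where the gradient vanishes.

**Lemma 5.** Let $G_\alpha$ be 1-Lipschitz functions on $\mathbb R^N$, and let $P_\alpha\ge G_\alpha$ be polynomials with $\int P_\alpha\,d\gamma\le1$. Suppose $\omega>0$ and
$$\mathbb E\sup_\alpha\langle\xi_{P_\alpha}(t,y),Z\rangle^2\le\omega^2\qquad\text{for all }t\in[0,1),\ y\in\mathbb R^N.$$
Then $\mathbb E\sup_\alpha G_\alpha(X)\le1+4\omega$.

*Proof.* By monotone convergence we may assume that the family is finite. Let $(G,P)$ be a pair maximizing $G_\alpha(X)$, chosen measurably in $X$. We run a Brownian bridge towards $X$, but remove the part of its drift that would change $P$:
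$$dY_t=dB_t+(I-\xi_t\xi_t^{\mathsf T})\frac{X-Y_t}{1-t}\,dt,\qquad Y_0=0,\qquad\xi_t=\xi_P(t,Y_t).$$
Here $B$ is a Brownian motion independent of $X$. Given $X$, the drift is Borel and has linear growth on each $[0,T]$ with $T<1$. So Girsanov's theorem provides a weak solution with all moments finite [10, Proposition 5.3.6].

We have $(\partial_t+\frac12\Delta)P_t=0$, and the drift is orthogonal to $\nabla P_t(Y_t)$. By Itô's formula, $P_t(Y_t)$ is a martingale given $X$. Hence
$$\mathbb EP_t(Y_t)=\mathbb EP_0(0)\le1.\tag{4}$$

Put $Z_t=(X-Y_t)/\sqrt{1-t}$. For the unmodified bridge, $Z_t$ is standard Gaussian and independent of $Y_t$. By Girsanov's theorem, the relative entropy of the law of $(X,Y_t)$ with respect to the unmodified law is at most
$$\mathcal E(t)=\frac12\int_0^t\frac{\mathbb E\langle\xi_s,Z_s\rangle^2}{1-s}\,ds.$$

Talagrand's inequality [11] states that $W_2(\mu,\gamma)^2\le2\,\mathrm{KL}(\mu\|\gamma)$. Apply it conditionally on $Y_t$. This couples $Z_t$ with a standard Gaussian $Z'$, independent of $Y_t$, so that
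$$\mathbb E|Z_t-Z'|^2\le2\mathcal E(t).\tag{5}$$
The function $z\mapsto\sup_\alpha|\langle\xi_{P_\alpha}(t,y),z\rangle|$ is 1-Lipschitz. The hypothesis and (5) therefore give, for almost every $t$,
$$\mathcal E'(t)\le\frac{\big(\omega+\sqrt{2\mathcal E(t)}\big)^2}{2(1-t)}.$$
Put $\zeta=\sqrt{2\mathcal E+\omega^2}$, so that $\zeta\ge\omega$ and $\zeta(0)=\omega$. Then $\zeta'\le(\zeta+3\omega)/(2(1-t))$, which gives $\zeta+3\omega\le4\omega/\sqrt{1-t}$. Using (5) again,
$$\mathbb E|X-Y_t|\le\sqrt{N(1-t)}+4\omega.$$

Finally, $G$ is 1-Lipschitz and $G\le P$, so
$$G(X)\le P_t(Y_t)+|X-Y_t|+\sqrt{N(1-t)}.$$
Take expectations, use (4), and let $t\to1$. ∎

## 6. Proof of (B)

Rescale so that the $x_i$ are standard Gaussian. We must prove the bound $C\sqrt{kd\log\ell}$. The assumption on $n$ gives $\ell^3\le Cd$.

Let $O_\theta f(x)=\mathbb Ef(x\cos\theta+Z\sin\theta)$. These operators commute and do not increase the Lipschitz constant. They multiply the Hermite component of degree $s$ by $\cos^s\theta$. Put $\theta_0=\ell^{-1/2}$ and split $f$ into $f-O_{\theta_0}f$ and $F=O_{\theta_0}f$.

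### 6.1. The part $f-O_{\theta_0}f$

Let $\chi$ be a fixed smooth even function that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\kappa$ be the function on $\mathbb R$ with Fourier transform $e^{-\xi^2/2}\chi(\xi/A)$. It is within $Ce^{-A^2/4}$ of the Gaussian density in $L^1$. Choose $A=C\sqrt\ell$ so that $\kappa^{\otimes d}$ is within $1/M$ of the Gaussian density on $\mathbb R^d$ in $L^1$.

For $\theta\le\theta_0$, put
$$\tilde f(x)=\int f(x\cos\theta+z\sin\theta)\,\kappa^{\otimes d}(z)\,dz.$$
This is a sum of $k$ smooth ridge functions, and $|\nabla\tilde f-\nabla O_\theta f|\le1/M$. Its gradient is bounded by 2 and has spectrum in the ball of radius $2A\sqrt d/\theta$.

With probability at least $1-M^{-2}$, all $|x_i|\le C\sqrt d$. On this event, Bernstein's inequality bounds the $s$-th derivative of $t\mapsto\nabla\tilde f(tx_i)$ by $2(CAd/\theta)^s$. Take $s=\lceil C_2Ad/\theta\rceil$ with $C_2$ large. Then the Taylor polynomial of $\tilde f$ at $0$ of degree $s$ has gradient within $1/M$ of $\nabla\tilde f$ at every $x_i$.

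This Taylor polynomial is a sum of $k$ ridge polynomials. The approximation errors and the exceptional event contribute $O(1)$ to $\Gamma$. So Lemma 3 gives
$$\Gamma(O_\theta\mathcal F)\le C\sqrt{ks+kd\log(2s)}\le C\sqrt{kd\big(\sqrt\ell/\theta+\ell\big)}.$$
Telescope over $\theta=2^{-j}\theta_0$ and use Lemma 4:
$$\mathbb E\sup_{f\in\mathcal F}\sum_ia_i(f-O_{\theta_0}f)(x_i)\le C\sum_\theta\theta\,\Gamma(O_\theta\mathcal F)\le C\sqrt{kd}.\tag{6}$$

It remains to construct majorants for $F$ that have degree $O(\ell^3)$ and $O(kd)$ parameters.

### 6.2. The tensor spaces of a ridge sum

Fix the directions $w_1,\dots,w_k$. Give tensors the Hilbert–Schmidt norm, and put
$$H_s=\operatorname{span}\{w_j^{\otimes s}:j\le k\},\qquad\beta_s(u)=\sup\{|\langle T,u^{\otimes s}\rangle|:T\in H_s,\ \|T\|\le1\}.$$
We have $\d{\,}\!\operatorname{dim} H_s\le k$ and $H_{s+s'}\subset H_s\otimes H_{s'}$. Write $L_u$ for contraction of one index with $u$. For $T\in H_s$, it follows that
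$$\beta_{s+s'}\le\beta_s\beta_{s'},\qquad\|L_u^jT\|\le\beta_j(u)\|T\|,\qquad\|\operatorname{tr}^bT\|\le\sqrt k\,\|T\|.\tag{7}$$
For the last bound, note that $T\in H_b\otimes H_b\otimes H_{s-2b}$, and that the trace on $H_b\otimes H_b$ has norm $\sqrt{\dim H_b}$. Also $\operatorname{tr}^bT\in H_{s-2b}$.

Let $c_{s,b}=s!/(2^b\,b!\,(s-2b)!)$. The Hermite polynomial of a symmetric tensor $T$ of order $s$ is
$$h_T(u)=\sum_b(-1)^bc_{s,b}\langle\operatorname{tr}^bT,u^{\otimes(s-2b)}\rangle.$$
It satisfies $\|h_T\|_2=\sqrt{s!}\,\|T\|$ and $\langle T,u^{\otimes s}\rangle=\sum_bc_{s,b}h_{\operatorname{tr}^bT}(u)$. For $g\sim N(0,1)$ we have $\sum_bc_{s,b}\tau^{s-2b}=\mathbb E(\tau+g)^s$. We need two consequences.

First, for a unit tensor $T\in H_s$, (7) gives
$$\|\langle T,u^{\otimes s}\rangle\|_{L^2(\gamma)}\le\sqrt k\,\mathbb E(\sqrt s+g)^s\le\sqrt k\,(2\sqrt s)^s.$$
Summing over an orthonormal basis of $H_s$,
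$$\mathbb E\beta_s^2\le k^2(4s)^s.\tag{8}$$

Second, the degree-$s$ Hermite component $f_s$ of $f$ equals $h_T$ for some $T\in H_s$. By the Poincaré inequality, $\|f_s\|_2\le1$. For $\tau\ge0$, evaluating the generating function $e^{\lambda\tau+\lambda^2/2}$ at $\lambda=\sqrt s$ and using Stirling's formula gives $\mathbb E(\tau+g)^s\le\sqrt{s!}\,e^{(\tau+1)\sqrt s}$. Thus, by (7),
$$\beta_j(u)\le B\tau^j\ \text{ for all }j\quad\Longrightarrow\quad|f_s(u)|\le\sqrt k\,B\,e^{(\tau+1)\sqrt s}\ \text{ for all }s.\tag{9}$$

### 6.3. One polynomial controls all degrees

Put $p=\lceil8\log_2M\rceil$ and $\tau=2\sqrt p$. Define an operator on $H_p$ by
$$\mathcal L_uT=(\tau^{-j}L_u^jT)_{0\le j\le p}.$$

**Claim.** There are $T_1,\dots,T_{2d}\in H_p$ such that $\Psi(u)=\sum_l\|\mathcal L_uT_l\|^2$ satisfies
$$\mathbb E\Psi\le M^4,\qquad\|\mathcal L_u\|^2\le4M^8\,\Psi(u)\quad\text{whenever }|u|\le M.\tag{10}$$

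*Proof.* Choose the $T_l$ as independent standard Gaussians in $H_p$. With probability at least $1/2$, $\sum_l\|T_l\|^2\le4dk\le M$. In that case (7) and (8) give $\mathbb E_u\Psi\le M(p+1)k^2\le M^4$.

Fix $u$. Projecting onto a top singular vector of $\mathcal L_u$ shows that $\Psi(u)$ is at least $\|\mathcal L_u\|^2$ times a $\chi^2_{2d}$ variable. Hence
$$\mathbb P\big(\sqrt{\Psi(u)}<2M^{-4}\|\mathcal L_u\|\big)\le(2M^{-8})^d.$$
The ball of radius $M$ has an $M^{-6}$-net of size at most $(3M^7)^d$, and $(6/M)^d<1/2$. So we can choose the $T_l$ to satisfy the norm bound, together with $\sqrt{\Psi(u)}\ge2M^{-4}\|\mathcal L_u\|$ at every net point.

Let $u$ be a net point and let $|\eta|\le M^{-6}$. The binomial expansion of $(L_u+L_\eta)^j$, with $\|L_\eta\|\le|\eta|$, gives
$$\|\mathcal L_{u+\eta}-\mathcal L_u\|\le2p^{3/2}|\eta|\,\|\mathcal L_u\|\le M^{-5}\|\mathcal L_u\|.$$
Therefore $\sqrt{\Psi(u+\eta)}\ge M^{-4}\|\mathcal L_u\|\ge\frac12M^{-4}\|\mathcal L_{u+\eta}\|$. ∎

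Call $u$ *good* if $|u|\le M$ and $\Psi(u)\le M^6$. For good $u$, (10) gives $\|\mathcal L_u\|\le2M^7\le2^p$, so $\beta_p(u)\le(2\tau)^p$. Submultiplicativity and the trivial bound $\beta_j(u)\le|u|^j$ then give
$$\beta_j(u)\le M^p(2\tau)^j\qquad\text{for all }j.$$

Let $F_m$ be the Hermite truncation of $F$ at degree $m$. We have $\cos\theta_0\le e^{-1/(2\ell)}$. So (9) gives, for good $u$,
$$|F(u)-F_m(u)|\le\sum_{s>m}\exp\Big(-\frac s{2\ell}+C\ell^2+C\sqrt{\ell s}\Big)\le\frac1M,\tag{11}$$
if $m=\lceil C_3\ell^3\rceil$ with $C_3$ large.

### 6.4. The majorant

Define the polynomial
$$E(u)=M^{-1}\big(1+3d+4|u|^2+3F_m(u)^2\big)+M^{-5}\Psi(u).$$
We claim that $|F-F_m|\le E$ everywhere. For good $u$ this follows from (11). For other $u$ we have $M^{-2}|u|^2+M^{-6}\Psi(u)\ge1$. The claim then follows from $|F(u)|\le|u|+\sqrt d$ and the inequality $z\le z^2/M+M$.

By (10) and $\|F_m\|_2\le1$, we also have $\mathbb EE\le12d/M\le1/n$.

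On $\mathbb R^{nd}$, set
$$G=\sum_ia_iF(x_i),\qquad P=\sum_i\big(a_iF_m(x_i)+|a_i|E(x_i)\big).$$
Then $G$ is 1-Lipschitz, $G\le P$, and $\int P\,d\gamma\le1$.

The function $F_m$ is a sum of $k$ ridge polynomials of degree at most $m$. Each $T_l$ is a linear combination of the $k$ tensors $w_j^{\otimes p}$. So the coefficients of $P$ are fixed polynomials, of degree $O(m)$, in
$$kd+k(m+1)+2dk\le Ckd$$
real parameters. No bound on these parameters is needed.

For fixed $t$ and $y$, the map $P\mapsto\nabla P_t(y)$ is linear. Lemma 3 therefore verifies the hypothesis of Lemma 5 with $\omega^2=Ckd\log m$. We conclude that
$$\mathbb E\sup_{f\in\mathcal F}\sum_ia_i\,O_{\theta_0}f(x_i)\le C\sqrt{kd\log\ell}.$$
Adding (6) and undoing the rescaling proves (B). ∎
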